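# On the stability of de Sitter space in modified gravitational models with hidden modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonlinear stability of de Sitter solutions of $F(R,G,Q)$ gravity under homogeneous anisotropic perturbations. Here $R$ is the scalar curvature, $G$ the Gauss–Bonnet invariant and $Q$ the square of the Riemann tensor. We obtain a necessary and sufficient condition, valid away from marginal cases, which covers the degenerate models whose extra modes are invisible at linear order. The main tool is a theorem for general curvature Lagrangians: if a mode of the full system is missing from the linearization, the solutions converging smoothly to de Sitter space form a set of measure zero. For $F(R,G)$ with a negative Hessian determinant and an isotropically stable de Sitter solution, almost every small anisotropic perturbation ends in a curvature singularity at a finite time.

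## 1. Introduction

Modified gravity attributes the acceleration of the universe to curvature terms in the action. A de Sitter solution of such a theory can describe the late universe only if nearby solutions approach it. We examine this requirement for the vacuum models

$$S=\frac1{2\kappa^2}\int d^4x\sqrt{-g}\,F(R,G,Q),\qquad Q=R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma},\quad G=R^2-4R_{\mu\nu}R^{\mu\nu}+Q .$$

Subscripts on $F$ denote partial derivatives. A de Sitter solution has $R_0=12H_0^2$, $G_0=Q_0=24H_0^4$ and $F=\frac12R_0F_R+\frac16R_0^2(F_G+F_Q)$. At this point define

$$Z=F_R+\tfrac23R_0F_Q,\qquad D=F_{RR}+\tfrac23F_Q+\tfrac23R_0(F_{RG}+F_{RQ})+\tfrac19R_0^2(F_{GG}+2F_{GQ}+F_{QQ}).\tag{1.1}$$

Cognola, Gastaldi and Zerbini [1] showed that the solution is stable among flat Friedmann–Robertson–Walker (FRW) metrics when

$$\frac{Z}{R_0D}>1 .\tag{1.2}$$

Their analysis was extended to further invariants in [2]. The complete linear spectrum is also known [3,4,5]. It contains a massive spin-2 ghost unless $F_Q$ vanishes on the background, and this singles out the $F(R,G)$ models [6]. Anisotropic perturbations of quadratic gravity were treated in [7,8].

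When $F_Q$ vanishes on de Sitter space, linearization may miss some modes. De Felice and Tanaka [9] found that $F(R,G)$ has an additional ghost on anisotropic backgrounds unless the Hessian determinant

$$\Delta=F_{RR}F_{GG}-F_{RG}^2$$

vanishes. They noted that the ghost becomes infinitely massive in the isotropic limit, and suggested that it might be harmless there. For cubic gravities, fast linear instabilities of slightly anisotropic backgrounds were found in [10,11]. Beltrán Jiménez and Jiménez-Cano [12] argued, with numerical support, that solutions should not evolve smoothly towards backgrounds on which modes disappear. We know of no proof of such a statement, nor of a nonlinear stability criterion for the degenerate models.

This paper supplies both. Suppose that $F$ is analytic and that $D$, $F_R$ and $Z-R_0D$ are nonzero. We prove that de Sitter space is an attractor for Bianchi I metrics if and only if (1.2) holds together with one of the following conditions:

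- $F_Q\ne0$ and $F_R/F_Q<0$ at the de Sitter point;
- $F_Q$ and $\Delta$ vanish identically near it.

In every other case its basin of smooth attraction has measure zero. The sufficiency of the two conditions, and the whole case $F_Q\neq0$, are routine consequences of the known linear spectrum. What is new is the exclusion of all other degenerate models, many of which are linearly stable, and the description of the fate of their solutions in the $F(R,G)$ case.

The proofs rest on Liouville's theorem. Its relation to cosmological attractors is discussed in [13,14], and its breakdown on degeneracy surfaces in [15].

Section 2 sets up the minisuperspace and proves the general theorem. Section 3 deals with the Gauss–Bonnet models, and Section 4 with $F(R,G,Q)$ and higher invariants. Section 5 contains the conclusions.

## 2. Minisuperspace approach for Bianchi I metrics

**Equations of motion.** Consider a parity-even density built from the metric and the Riemann tensor in $d+1\ge3$ dimensions, and the metric

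$$ds^2=-N^2dt^2+\sum_{i=1}^d e^{2b_i}dx_i^2 .$$

Put $H_i=\dot b_i/N$, $\theta=\sum H_i$, $H=\theta/d$, $\sigma_i=H_i-H$ and $\tau=\sum b_i$. The action becomes $\int Ne^\tau\ell(H_i,\dot H_i/N)\,dt$. The function $\ell$ is symmetric under permutations of the axes, and we assume that it is analytic.

By translation and reflection symmetry the field equations are diagonal and depend only on $t$. Varying $b_i$ and $N$ therefore gives all of them. In the gauge $N=1$, with

$$\pi_i=\frac{\partial\ell}{\partial\dot H_i},\qquad p_i=\frac{\partial\ell}{\partial H_i}-\dot\pi_i-\theta\pi_i,$$

they are

$$\dot p_i+\theta p_i=\ell,\qquad \mathcal C\equiv\sum_i(p_iH_i+\pi_i\dot H_i)-\ell=0 .\tag{2.1}$$

We work where $\theta>0$. The identity $\dot{\mathcal C}+\theta\mathcal C=\sum H_i(\dot p_i+\theta p_i-\ell)$ shows that the trace of the first equation is redundant. Let $q$ be the traceless part of the vector $(p_i)$. Solving the constraint for the trace of $p$ gives the equivalent system

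$$\dot\pi_i+\theta\pi_i=\frac{\partial\ell}{\partial H_i}-q_i-\frac{\ell-\sum_j\pi_j\dot H_j-q\cdot\sigma}{\theta},\qquad \dot q=-\theta q .\tag{2.2}$$

We use $\tau$ as time, starting at $\tau=0$, and denote $d/d\tau$ by a prime. Then $q=ce^{-\tau}$ with $c$ constant. Direct differentiation shows that the first equation in (2.2) is the Euler–Lagrange equation of

$$\Lambda=\frac{e^\tau\ell(H_i,\theta H_i')-c\cdot\sigma}{\theta},\qquad \frac{\partial\Lambda}{\partial H_i'}=e^\tau\pi_i .\tag{2.3}$$

**The invariant measure.** Take a smooth family of solutions, and let $\delta$ be the exterior derivative in its parameters. Then $(e^\tau\sum\pi_i\delta H_i)'=\delta\Lambda+\sigma\cdot\delta c/\theta$. Hence $\omega=e^\tau\sum\delta\pi_i\wedge\delta H_i$ changes only by terms containing $\delta c$, and

$$\omega^r\wedge\delta c_1\wedge\dots\wedge\delta c_{d-1}\quad\text{is independent of }\tau\text{ for every }r.\tag{2.4}$$

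Write $u_i=H_i-H_0$. By a *phase space* we mean a connected open set $\mathcal U\subset\mathbb R^n$ of data $X$, containing the de Sitter datum, with the following properties:

- $X$ is an analytic function of $(u,u',u'',q)$.
- There are $n=2r+d-1$ analytic functions $Y(X)$, consisting of $q$ and, up to constant factors, $r$ canonical pairs for $\sum\delta\pi_i\wedge\delta H_i$.
- The field equations are equivalent to the statement that $Y'$ equals a given analytic function of $X$.

Let $J=\det(\partial Y/\partial X)$, and call a datum *regular* if $J\ne0$. On regular data the equations define a flow $\Phi_T$. By (2.4), the measure $\mu=|J|\,dX$ satisfies

$$\mu(\Phi_TA)=e^{-mT}\mu(A),\qquad m=r+d-1,\tag{2.5}$$

for every set $A$ of data whose solutions stay regular up to time $T$.

By (2.2), one phase space is always available:

$$X=(H_i,\dot H_i,q),\qquad Y=(H_i,\pi_i,q),\qquad n=3d-1,\qquad J=\det\frac{\partial^2\ell}{\partial\dot H_i\partial\dot H_j}.\tag{2.6}$$

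It is useful when $J\not\equiv0$. Section 3 provides a smaller one for $F(R,G)$.

**Linearization.** Let $h=H-H_0$. Permutation symmetry decouples $h$ from $\sigma$ in the quadratic part of (2.3). The linearized equations therefore have the form

$$A_0(h''+h')+B_0h=0,\qquad A_2(\sigma''+\sigma')+B_2\sigma=q,\qquad q'=-q ,\tag{2.7}$$

with constant scalar coefficients. We call the de Sitter solution *non-marginal* if $B_0B_2\neq0$. Let $\nu$ be the dimension of the space of decaying solutions of (2.7).

We now compute (2.7) for $F(R,G,Q)$, where $d=3$. With $K_i=\dot H_i+H_i^2$ and $M_i=H_jH_k$ for distinct $i,j,k$,

$$R=2\sum(K_i+M_i),\qquad G=8\sum K_iM_i,\qquad Q=4\sum(K_i^2+M_i^2).\tag{2.8}$$

For isotropic metrics $\ell=\Psi(K,M)$, and the constraint reads

$$-H\dot\Psi_K+(K-2M)\Psi_K+2M\Psi_M-\Psi=0 .$$

At the de Sitter point,

$$\Psi_K=\Psi_M=6F_R+24H_0^2(F_G+F_Q),\qquad \Psi_{KK}=\Psi_{MM}=36D,\qquad \Psi_{KM}=36D+24(F_G-F_Q).$$

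Linearizing the constraint gives

$$3D(\ddot h+3H_0\dot h)+(Z-R_0D)h=0,\tag{2.9}$$

which reproduces (1.2).

A traceless perturbation changes $K$ by $\dot\sigma+2H_0\sigma$ and $M$ by $-H_0\sigma$, and leaves $R,G,Q$ unchanged at first order. It changes $\pi$ by $8F_Q(\dot\sigma+2H_0\sigma)-8H_0F_G\sigma$, and $\partial\ell/\partial H_i$ by $2F_R\sigma+8H_0(2F_Q-F_G)(\dot\sigma+3H_0\sigma)$. Thus

$$-8F_Q(\ddot\sigma+3H_0\dot\sigma)+2F_R\sigma=q .\tag{2.10}$$

For these models, non-marginality means $Z\ne R_0D$ and $F_R\ne0$.

**The basin of attraction.** Let $\mathcal B_k\subset\mathcal U$ be the set of data admitting a smooth solution that exists in $\mathcal U$ for all future time, has $H_i\to H_0$, and has bounded derivatives of the $H_i$ up to order $k$. The solution is allowed to meet the set $J=0$, and it need not be unique.

Assume that de Sitter space is non-marginal, that $J\not\equiv0$, and that $\nu<n$. We show in four steps that $\mathcal B_k$ is a null set for large $k$. Irregular data form a null set by analyticity, and on regular data $\mu$ has the same null sets as Lebesgue measure. All estimates below can be read for outer measure.

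*Step 1: almost no smooth solution meets $J=0$.* Fix a compact set $\mathcal K\subset\mathcal U$ and a number $M$. Consider the regular data having a solution that first meets $J=0$ at a time $T_*\le M$, with $X\in\mathcal K$ and $|X'|\le M$ until then. If $j\epsilon<T_*\le(j+1)\epsilon$, the point $X(j\epsilon)$ lies in

$$\mathcal K_\epsilon=\{X\in\mathcal K:\ 0<|J|\le C\epsilon\}.$$

Summing over $j$ and using (2.5), these data have $\mu$-measure at most $(M/\epsilon+1)\,e^{mM}\,C\epsilon\,\mathrm{vol}(\mathcal K_\epsilon)$. This tends to zero with $\epsilon$, because the sets $\mathcal K_\epsilon$ decrease to the empty set. Countably many pairs $(\mathcal K,M)$ cover all cases. From now on we may keep only solutions that are always regular.

*Step 2: convergence is exponential.* Let the vector $v$ consist of $q$ and of those among $h,\sigma$ whose coefficient $A$ in (2.7) is nonzero, together with their first derivatives. Let $f$ consist of those whose coefficient $A$ vanishes. The exact equations become

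$$v'=Lv+\mathcal N_1,\qquad f=L_1v+\mathcal N_2,$$

where $L,L_1$ are constant matrices and $\mathcal N_1,\mathcal N_2$ are analytic and at least quadratic in $(u,u',u'',q)$. Non-marginality implies that $L$ has no eigenvalue on the imaginary axis. Its stable spectral projector $\Pi$ has rank $\nu$.

Write $\|\cdot\|_T$ for the supremum over $\tau\ge T$. We integrate the stable part of $v$ forward from $T$ and the unstable part backward from infinity. For bounded solutions this gives, with some $b>0$,

$$|v(\tau)|\le Ce^{-b(\tau-T)}|\Pi v(T)|+C\|\mathcal N_1\|_T,\qquad\tau\ge T .\tag{2.11}$$

We also use the Landau–Kolmogorov inequality on a half-line [16]:

$$\|u^{(j)}\|_T\le C_k\|u\|_T^{1-j/k}\,\|u^{(k)}\|_T^{j/k},\qquad 0\le j\le k .\tag{2.12}$$

Let $k\ge5$ and $\varepsilon>0$. By (2.12), a solution from $\mathcal B_k$ satisfies $|q|\le\varepsilon$ and $|u^{(j)}|\le\varepsilon$ for $j\le4$, from some time $T_0$ on. Put $\mathcal E(T)=\|v\|_T+\|f\|_T$. Inequality (2.12) with fourth derivatives gives $\|\mathcal N_{1,2}\|_T\le C\varepsilon\,\mathcal E(T)$ for $T\ge T_0$. Hence

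$$\mathcal E(T+T_1)\le C(e^{-bT_1}+\varepsilon)\,\mathcal E(T).$$

Fix $T_1$ and $\varepsilon$ so that the factor on the right is at most $1/2$. Applying (2.12) once more, we find

$$\|(u,u',u'',q)\|_T\le Ce^{-\gamma(T-T_0)},\qquad \gamma=\frac{\ln2}{2T_1}.\tag{2.13}$$

The rate $\gamma$ does not depend on $k$.

*Step 3: comparison of two solutions.* The remaining part of $\mathcal B_k$ is a countable union of sets $A$ on which $T_0$ and a bound for $\|u^{(k)}\|_{T_0}$ are fixed. Constants may now depend on $A$ and $k$, but not on $T$.

Take two solutions from $A$, mark their differences by a tilde, and put $\mathcal D=\|\tilde v\|_T+\|\tilde f\|_T$. By (2.12),

$$\|(\tilde u,\tilde u',\tilde u'',\tilde q)\|_T\le C\mathcal D^{1-2/k}.$$

By (2.13), the gradients of $\mathcal N_{1,2}$ are bounded by $Ce^{-\gamma T}$ between the two solutions. Applying (2.11) to the difference gives

$$\mathcal D\le C|\Pi\tilde v(T)|+Ce^{-\gamma T}\mathcal D^{1-2/k}.$$

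One of the two terms on the right is at least $\mathcal D/2$. Therefore

$$\mathcal D\le C\big(|\Pi\tilde v(T)|+\eta\big),\qquad |\tilde X(T)|\le C\mathcal D^{1-2/k},\qquad \eta=e^{-\gamma kT/2}.\tag{2.14}$$

*Step 4: the volume estimate.* The values of $\Pi v(T)$ lie in a bounded subset of $\mathbb R^\nu$, which can be covered by $C\eta^{-\nu}$ cubes of side $\eta$. By (2.14), $\Phi_TA$ is covered by the same number of balls of radius $C\eta^{1-2/k}$ in $\mathbb R^n$. Since $J$ is bounded near the de Sitter datum and $\nu\le n-1$, for $k\ge4n$ we obtain

$$\mu(\Phi_TA)\le C\eta^{\,n-\nu-2n/k}\le C\eta^{1/2}.$$

Equation (2.5) now gives $\mu(A)\le Ce^{(m-\gamma k/4)T}$ for all large $T$. If also $k>4m/\gamma$, then $\mu(A)=0$. We have proved the following result.

**Theorem 1.** *Let a non-marginal de Sitter solution lie in a phase space of dimension $n$ with $J\not\equiv0$. If the linearized equations have fewer than $n$ independent decaying solutions, then $\mathcal B_k$ has Lebesgue measure zero for some finite $k$.*

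The theorem applies in particular when every linear perturbation decays but some modes of the full system are absent from the linearization. In that case almost every solution that converges to de Sitter space has an unbounded derivative of the expansion rates.

## 3. Minisuperspace approach for the Gauss–Bonnet models

Let $F=F(R,G)$, with $D\ne0$, $F_R\ne0$ and $F_R\ne R_0D$ at the de Sitter point. We write

$$\phi=F_R,\quad\chi=F_G,\quad U=\phi R+\chi G-F,\quad\Sigma^2=\sigma\cdot\sigma,\quad \mathsf e=H_1H_2H_3,\quad(\sigma*\sigma)_i=\sigma_i^2-\tfrac13\Sigma^2 .$$

From (2.8),

$$R=6\dot H+12H^2+\Sigma^2,\qquad G=8(\dot{\mathsf e}+3H\mathsf e),\tag{3.1}$$

and the momenta are

$$\pi_i=2\phi+8\chi M_i,\qquad p_i=2\phi H_i-2\dot\phi+8\chi\mathsf e-8\dot\chi M_i .$$

The traceless part of $p$ and the constraint give

$$q=2\phi\,\sigma+8\dot\chi\,(H\sigma-\sigma*\sigma),\qquad\dot q=-3Hq,\tag{3.2}$$

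$$6H\dot\phi+24\,\mathsf e\,\dot\chi+\phi(6H^2-\Sigma^2)=U .\tag{3.3}$$

**The case $\Delta\equiv0$.** The Hessian of $F$ has rank one, and $\lambda=\phi+4H_0^2\chi$ has nonzero gradient because $D\ne0$. Thus $\phi$ and $\chi$ are functions of $\lambda$. So is $U$, since $dU=R\,d\phi+G\,d\chi$, and

$$\phi_\lambda R+\chi_\lambda G=U_\lambda,\qquad\phi_\lambda+4H_0^2\chi_\lambda=1 .\tag{3.4}$$

Conversely, the first relation determines $\lambda(R,G)$ locally. Indeed, differentiating it shows that $\phi_{\lambda\lambda}R+\chi_{\lambda\lambda}G-U_{\lambda\lambda}\ne0$.

Near de Sitter space, (3.3) gives $\dot\lambda$. The implicit function theorem then solves (3.2) for $\sigma(H,\lambda,q)$. Finally, (3.4) and (3.1) give $\dot H$, whose coefficient is close to $6$. We obtain an analytic autonomous system for $(H,\lambda,q)$, with linearization (2.9) and $\dot q=-3H_0q$.

If (1.2) holds, its fixed point is exponentially stable. Otherwise it is a saddle, and the local basin is a hypersurface.

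**The case $\Delta\not\equiv0$.** Here $\sum\pi_i\delta H_i=6\phi\,\delta H+8\chi\,\delta\mathsf e$. Equations (3.1)–(3.3) show that

$$X=(H,\sigma,R,G,\dot\chi),\qquad Y=(H,\mathsf e,\phi,\chi,q)\tag{3.5}$$

is a phase space with $n=6$ and $m=4$. Its Jacobian matrix is block triangular, and

$$J=\pm\Delta\left[8H^2(2\phi+8H\dot\chi)\Sigma^2+O(\Sigma^3)\right]\not\equiv0 .$$

Equations (2.9) and (2.10) with $F_Q=0$ give $\nu\le4$. By Theorem 1 the basin is a null set, whether or not (1.2) holds.

**The fate of small perturbations.** Suppose now that (1.2) holds and that $\Delta\ne0$ at the de Sitter point. Then $F_R/D>0$. Changing the sign of $F$ if necessary, we take $F_R>0$ and $D>0$. Introduce

$$\psi=\phi+4H^2\chi,\qquad y=G-4H^2(R-6H^2),\qquad z=H^3-\mathsf e=\tfrac12H\Sigma^2-\sigma_1\sigma_2\sigma_3 .$$

At the de Sitter point, $\partial\psi/\partial R=D$ at fixed $H$ and $y$. We may therefore use $(H,\psi,y)$ in place of $(H,R,G)$, and in these coordinates $\chi_y=\Delta/D$ at that point. Equations (3.1) and (3.3) become

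$$6\dot H=R-12H^2-\Sigma^2,\qquad 6H\dot\psi=U-\phi(6H^2-\Sigma^2)+48H^2\chi\dot H+24z\dot\chi,\tag{3.6}$$

$$8\dot z=-y-24Hz-4H^2\Sigma^2 .\tag{3.7}$$

Call a datum *$\delta$-small* if

$$|H-H_0|,\ |R-R_0|,\ |\sigma|,\ |\dot\chi|<\delta,\qquad |y|<\delta|\sigma| .$$

These data form an open set. By (3.7), this set contains every anisotropic datum for which $u$, $\dot u$ and $\ddot u$ are sufficiently small.

Write $q=\rho\,\hat n$, where $\hat n$ is a constant unit vector and $\rho\propto e^{-\tau}$. Define

$$s=\frac1{2\phi+8H\dot\chi},\qquad w=\frac y\rho,\qquad dt=\rho s\,d\xi .$$

In (3.8)–(3.12), $O(x)$ means $x$ times a smooth function of $(H,\psi,s,w,\rho,\hat n)$. These functions are defined for small $\rho$ and bounded $s,w$, including $s\le0$.

Equation (3.2) reads $\sigma-(1-2\phi s)\,\sigma*\sigma/H=\rho s\hat n$. Its small solution satisfies

$$\sigma=\rho s\,(\hat n+O(\rho s)),\qquad z=\rho^2s^2\left(\tfrac12H+O(\rho s)\right).\tag{3.8}$$

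Since $8H\dot\chi=1/s-2\phi$, the product $z\dot\chi$ is smooth and is $O(\rho^2)$. So (3.6) gives

$$(\dot H,\dot\psi)=\mathcal X(H,\psi)+O(\rho),\tag{3.9}$$

where $\mathcal X$ is the isotropic vector field. Its fixed point $(H_0,\psi_0)$ is exponentially stable by (1.2).

Next we differentiate $z$ in (3.8). As $s\dot\phi$ is smooth, we get $\dot z=\rho^2s\,(H+O(\rho s))\,\dot s+O(\rho^2s^2)$. Inserting this in (3.7) yields

$$\frac{ds}{d\xi}=-\frac w{8H}+O(\rho s).\tag{3.10}$$

Differentiating $\chi(H,\psi,\rho w)$ yields

$$\chi_y\frac{dw}{d\xi}=\frac{1-2\phi s}{8H}-s\,(\chi_H\dot H+\chi_\psi\dot\psi)+O(\rho s).\tag{3.11}$$

In the time $\xi$, the whole system is thus smooth across $s=0$. Equations (3.8) and (3.10) also give

$$\dot\sigma=-\frac{w}{8Hs}\,\hat n+O(\rho).\tag{3.12}$$

In the coordinates $(H,\psi,s,w,q)$ the density of $\mu$ is $|\rho\chi_y\,\partial z/\partial s|$. It is positive for $s>0$ and small $\rho>0$, and it is at most $C\rho^3$.

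Put $s_0=1/(2F_R)$, evaluated on de Sitter space, and fix a box

$$\mathcal K=\{0\le s\le4s_0,\ |w|\le w_1\}$$

with $w_1$ large. A $\delta$-small datum starts within $C\delta$ of $(s_0,0)$ and has $\rho\le C\delta$. While the orbit stays in $\mathcal K$ with $s>0$, the time $t$ increases and $\rho$ decreases. By (3.9), $(H,\psi)$ then stays within $C\delta$ of $(H_0,\psi_0)$. Up to errors bounded by $C\delta$, the motion in $\mathcal K$ obeys

$$\frac{ds}{d\xi}=-\frac w{8H_0},\qquad\frac{dw}{d\xi}=-\frac D\Delta\,\frac{s-s_0}{8H_0s_0}.\tag{3.13}$$

*Almost no orbit stays in $\mathcal K$ with $s>0$ for all $\xi\ge0$.* We first show that $t\to\infty$ on such an orbit. Otherwise $\rho$ is bounded below, and so $\int s\,d\xi<\infty$. All $\xi$-derivatives are bounded, so $s$ and $ds/d\xi$ tend to zero. By (3.10), $w$ tends to zero, and then so does $dw/d\xi$. This contradicts (3.11) at $s=0$.

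At time $\tau$, the vector $q$ lies in a disc of radius $Ce^{-\tau}$ and the density of $\mu$ is at most $Ce^{-3\tau}$. The orbits in question therefore occupy a measure at most $Ce^{-5\tau}$. By (2.5) with $m=4$, their initial data have measure at most $Ce^{-\tau}$ for every $\tau$, and so form a null set.

*Exit for $\Delta<0$.* The orbits of (3.13) are the ellipses on which $E=(s-s_0)^2+s_0|\Delta/D|\,w^2$ is constant. Choose $w_1$ so that $\mathcal K$ contains the region $E\le9s_0^2$, $s\ge0$.

The ellipse $E=4s_0^2$ reaches $s=-s_0$ within one period. By Gronwall's inequality, for small $\delta$ a true orbit that arrives at $E=4s_0^2$ reaches $s=0$ before it can reach $E=9s_0^2$. Hence orbits can leave $\mathcal K$ only through $s=0$, and almost every orbit reaches $s=0$ at finite $\xi$.

The orbits passing through the codimension-two set $s=w=0$ form a null set. By (3.10), all the others arrive at $s=0$ with $w>0$.

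*Exit for $\Delta>0$.* Put $a=\sqrt{s_0\Delta/D}$ and take $w_1>4s_0/a$. The combination $s-s_0+aw$ decays exponentially under (3.13), so it remains bounded by $C\delta$ on a true orbit. Up to such errors, almost every orbit therefore leaves $\mathcal K$ either at $(s,w)=(0,s_0/a)$ or at $(4s_0,-3s_0/a)$. At the second point, (3.12) gives $|\dot\sigma|>1/(16H_0a)$ for small $\delta$.

*The endpoint $s=0$, $w>0$.* It is reached at a finite proper time $t_*$, and (3.10) gives $t_*-t\simeq4H\rho s^2/w$. By (2.8) and (3.12), $Q\simeq4|\dot\sigma|^2\simeq w^2/(16H^2s^2)$. Altogether we have shown:

**Theorem 2.** *Let $F(R,G)$ satisfy (1.2), with $\Delta\ne0$ at the de Sitter point. For small enough $\delta$ and almost every $\delta$-small datum, the following holds.*

*(a) If $\Delta<0$, the solution ends at a finite proper time $t_*$. The invariants $R$ and $G$ stay within $C\delta$ of their de Sitter values and the shear tends to zero, while*

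$$Q\simeq\frac{y(t_*)}{4H(t_*)\,(t_*-t)}\to\infty .$$

*(b) If $\Delta>0$, either the solution ends in the same way, or $|\dot\sigma|$ reaches the value $\sqrt{2F_RD/\Delta}\,/(16H_0)$, which is independent of $\delta$.*

Thus the heavy mode of [9] does not decouple from the exact dynamics, even when it oscillates. The singularity is a sudden one in the derivative of the shear, a type discussed in [17].

As an example, take $F=R+\alpha R^2+\beta G^2$. Its de Sitter solution has $\beta H_0^6=1/96$, and it is isotropically stable for $\alpha<-1/(6H_0^2)$ [18]. Throughout this range $\Delta=4\alpha\beta<0$. Almost every small anisotropic perturbation therefore becomes singular.

## 4. Minisuperspace approach for the $F(R,G,Q)$ case

Now let $F_Q\not\equiv0$, and assume again that $D\ne0$ and that de Sitter space is non-marginal. We use the phase space (2.6), with $n=8$.

**The case $F_Q\ne0$ at the de Sitter point.** There the matrix in (2.6) has eigenvalues $12D$, $8F_Q$, $8F_Q$. The de Sitter datum is a regular fixed point, with linearization (2.9) and (2.10). It is exponentially stable if (1.2) holds and $F_R/F_Q<0$. Otherwise $\nu<8$, and Theorem 1 applies.

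**The case $F_Q=0$ at the de Sitter point.** Now $\nu\le4$, so Theorem 1 applies as soon as $J\not\equiv0$. To verify this, take all $H_i$ equal to $H$. Let $K$ be the mean of the $K_i$, and put $x=\sum(K_i-K)^2$. Then

$$R=6(K+H^2),\qquad G=24KH^2,\qquad Q=12(K^2+H^4)+4x ,$$

so that $\ell=\Psi(H,K,x)$ with $\Psi$ analytic.

The map $(H,K,x)\mapsto(R,G,Q)$ is a local diffeomorphism wherever $K\ne H^2$. Hence $\Psi_x=4F_Q$ does not vanish identically. We can write

$$\Psi_x=x^jg(H,K)+O(x^{j+1}),\qquad g\not\equiv0 .$$

Using polar coordinates in the plane of the traceless vector $K_i-K$, we find that $J$ is a nonzero constant times

$$\Psi_x\left[\Psi_{KK}(\Psi_x+2x\Psi_{xx})-2x\Psi_{Kx}^2\right]=(2j+1)\,g^2\,\Psi_{KK}\big|_{x=0}\;x^{2j}+O(x^{2j+1}).$$

Since $\Psi_{KK}=36D\ne0$ at the de Sitter point, $J\not\equiv0$.

Together with Section 3, this exhausts all cases and gives our main result.

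**Theorem 3.** *Let $F(R,G,Q)$ be analytic near a de Sitter solution at which $D\ne0$, $F_R\ne0$ and $Z\ne R_0D$. Suppose that*

$$\frac Z{R_0D}>1\tag{4.1}$$

*and that one of the following holds:*

1. *$F_Q\ne0$ and $F_R/F_Q<0$ at the de Sitter point;*
2. *$F_Q\equiv0$ and $F_{RR}F_{GG}-F_{RG}^2\equiv0$ near that point.*

*Then all Bianchi I solutions with nearby data converge exponentially to de Sitter space, with all derivatives. In every other case there is a finite $k$ such that $\mathcal B_k$ has measure zero in a neighbourhood of the de Sitter datum.*

In particular, among these models, those that are stable and have no spin-2 ghost on de Sitter space are exactly the single-scalar theories $\phi(\lambda)R+\chi(\lambda)G-U(\lambda)$ satisfying (4.1). They include $f(R)$ and $R+f(G)$. Tuning $F_Q$ to vanish on the background alone never gives an attractor.

**An example.** Consider the inverse-curvature models of [19], also examined in [1]:

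$$F=R-\frac{\mu^2}{(\alpha R^2+6\beta G+6\gamma Q)^j},\qquad j=1,2,\dots$$

Put $\zeta=\alpha+\beta+\gamma$ and $g=j/[2(j+1)\zeta R_0]$. At a de Sitter solution,

$$F_R=1+2\alpha R_0g,\qquad F_Q=6\gamma g,\qquad D=2g\,[\alpha+2\gamma-2(j+1)\zeta],\qquad Z-R_0D=2j+1 .$$

Condition (4.1) is therefore $(\alpha+2\gamma)/\zeta>2(j+1)$. For $\gamma\ne0$, Theorem 3 adds the condition $\gamma\,[(j+1)\zeta+j\alpha]<0$.

The models with $\gamma=0$ belong to the class of [6], which has no spin-2 ghost on de Sitter space. For them (4.1) forces $\alpha/\zeta>2(j+1)$, and hence $\beta\ne0$ and

$$\Delta=-\frac{72(j+1)\,\alpha\beta^2g^2}{\zeta R_0^2}<0 .$$

Thus every such model that passes the isotropic test falls under Theorem 2(a).

**Higher invariants.** Theorem 1 does not depend on which invariants enter the Lagrangian. Take the cubic theory of geometric inflation [20], in the normalization of [12]. Its linearized equations on de Sitter space are those of general relativity when $M_{\rm Pl}^4\ne6\beta H_0^4$ [12, Eq. (14)], so the solution is non-marginal and $\nu=2$. The determinant of the principal part of its Bianchi I equations is given in [12, Eq. (20)]. In our variables it is proportional to

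$$\beta^3\prod_{i=1}^3(M_1+M_2+M_3-3M_i),$$

which is not identically zero for $\beta\neq0$. Since $n=8$, the basin of smooth attraction has measure zero. For the approach to de Sitter space, this proves the expectation stated in [12].

## 5. Conclusions

We have extended the isotropic condition of [1] to a necessary and sufficient condition for nonlinear stability under Bianchi I perturbations. In degenerate models the answer cannot be read from the linearized equations. Solutions that converge smoothly are confined too close to a set of lower dimension to be compatible with Liouville's theorem. For $F(R,G)$ with $\Delta\ne0$ the instability already appears in the curvature itself, and for $\Delta<0$ it almost always ends in a singularity.

The results have the following limits.

- Theorem 3 excludes the marginal cases $F_R=0$ and $Z=R_0D$. It also excludes $D=0$, although Theorem 1 still covers that case when $J\not\equiv0$ and the solution is non-marginal.
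- The order $k$ in Theorems 1 and 3 depends on the model. Outside Theorem 2 we do not claim that the curvature itself diverges.
- The positive statement concerns vacuum Bianchi I metrics only. The negative statements rule out smooth asymptotic stability in any larger class of metrics containing them.
- We have studied the exact field equations. An effective theory in which the extra modes are discarded by prescription is a different problem.

## References

[1] G. Cognola, M. Gastaldi and S. Zerbini, *On the stability of a class of modified gravitational models*, arXiv:gr-qc/0701138.

[2] G. Cognola and S. Zerbini, *Homogeneous cosmologies in generalized modified gravity*, arXiv:0802.3967.

[3] A. Hindawi, B. A. Ovrut and D. Waldram, Phys. Rev. D **53**, 5597 (1996).

[4] T. Chiba, JCAP **0503**, 008 (2005), arXiv:gr-qc/0502070.

[5] P. Bueno, P. A. Cano, V. S. Min and M. R. Visser, *Aspects of general higher-order gravities*, arXiv:1610.08519.

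[6] I. Navarro and K. Van Acoleyen, JCAP **0603**, 008 (2006), arXiv:gr-qc/0511045.

[7] J. D. Barrow and S. Hervik, Phys. Rev. D **74**, 124017 (2006), arXiv:gr-qc/0610013.

[8] A. V. Toporensky and P. V. Tretyakov, *De Sitter stability in quadratic gravity*, arXiv:gr-qc/0611068.

[9] A. De Felice and T. Tanaka, *Inevitable ghost and the degrees of freedom in f(R,G) gravity*, arXiv:1006.4399.

[10] M. C. Pookkillath, A. De Felice and A. A. Starobinsky, *Anisotropic instability in a higher order gravity theory*, arXiv:2004.03912.

[11] C. Pastor-Marcos, *Anisotropic ghosts in cosmological and quasitopological gravities*, arXiv:2612.35122.

[12] J. Beltrán Jiménez and A. Jiménez-Cano, *On the strong coupling of Einsteinian cubic gravity and its generalisations*, arXiv:2009.08197.

[13] G. N. Remmen and S. M. Carroll, *Attractor solutions in scalar-field cosmology*, arXiv:1309.2611.

[14] D. Sloan, *Minimal coupling and attractors*, arXiv:1407.3977.

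[15] J. Saavedra, R. Troncoso and J. Zanelli, *Degenerate dynamical systems*, arXiv:hep-th/0011231.

[16] M. K. Kwong and A. Zettl, *Norm Inequalities for Derivatives and Differences*, Lecture Notes in Mathematics **1536**, Springer (1992).

[17] J. D. Barrow and C. G. Tsagas, *New isotropic and anisotropic sudden singularities*, arXiv:gr-qc/0411045.

[18] F. Tello-Ortiz, B. Mishra, Y. Gómez-Leyton and J. Báez Cuevas, *On-shell homogeneous curvature modes in quadratic F(R,G) cosmology*, arXiv:2610.03752.

[19] S. M. Carroll, A. De Felice, V. Duvvuri, D. A. Easson, M. Trodden and M. S. Turner, Phys. Rev. D **71**, 063513 (2005), arXiv:astro-ph/0410031.

[20] G. Arciniega, J. D. Edelstein and L. G. Jaime, *Towards geometric inflation: the cubic case*, arXiv:1810.08166.
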